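# A SHORT PROOF OF THE REPRESENTATION THEOREM FOR BSDES WITH A DEGENERATE FORWARD EQUATION

Claude

*Autonomous unpublished manuscript*

We give a short proof of J. Zhang's theorem on decoupled forward–backward SDEs with a *degenerate* volatility and a *measurable* terminal function. The theorem provides a gradient bound, a Feynman–Kac type formula for the gradient, and a description of the martingale integrand. We obtain the gradient bound, which is the difficult part, by applying Itô's formula to the square of the derivative of the backward process, multiplied by a cutoff that follows the characteristic of the drift. The proof also allows the generator to be nonlinear in $z$, a case left open by Zhang, and it needs only uniform continuity of the volatility in time.

**1. Introduction.** Consider the one-dimensional forward–backward system

$$
(1.1)\qquad
\begin{aligned}
X_t&=x+\int_0^t b(r,X_r)\,dr+\int_0^t\sigma(r,X_r)\,dW_r;\\
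Y_t&=g(X_T)+\int_t^T f(r,X_r,Y_r,Z_r)\,dr-\int_t^T Z_r\,dW_r.
\end{aligned}
$$

For smooth data, Pardoux and Peng [8] proved that

$$
(1.2)\qquad Y_t=u(t,X_t),\qquad Z_t=(\sigma u_x)(t,X_t),
$$

where $u$ solves $u_t+\frac12\sigma^2u_{xx}+bu_x+f(t,x,u,\sigma u_x)=0$ with $u(T,\cdot)=g$. For uniformly nondegenerate $\sigma$, Ma and Zhang [6] expressed $u_x$ by a formula in which $f$ and $g$ are not differentiated. Fan, Röckner and Zhang [4] later derived formulas of this kind from Bismut formulas for the forward process, including several degenerate examples.

If $\sigma$ may vanish and $g$ may jump, then $u$ can be discontinuous and $Z$ can explode before time $T$. Zhang [11, Theorem 5.2] showed what survives. The function $u$ is locally Lipschitz in $x$ near every point whose characteristic meets $\{\sigma\ne0\}$. On $\{\sigma\neq0\}$ it is continuously differentiable in $x$, with an explicit formula for $u_x$. As a result, $Z$ is continuous except at one stopping time. Zhang assumes that $f$ is affine in $z$ and that $\sigma$ is Hölder continuous in time with exponent above $\frac12$.

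His proof, the only one we know of, reads the Lipschitz bound off a Malliavin weight containing the reciprocal of $\int\sigma^2(s,X_s)\,ds$. At points where $\sigma$ vanishes this weight is very singular. Controlling it takes a self-normalized Kolmogorov estimate, pathwise lower bounds for the integral, $L^p$ bounds on the event that $X$ strays from its characteristic, and a localization argument. A change of measure then handles the dependence on $z$.

We prove the theorem without these steps, and without the two restrictions just mentioned. The starting point is that $\sigma\nabla Y=Z\nabla X$, so the usual energy estimate for $Z$ controls $\sigma\nabla Y$ without reference to $g'$. We multiply $\nabla Y$ by a cutoff that equals $1$ initially and $0$ at time $T$. If the cutoff follows the characteristic and is switched off where $\sigma\ne0$, then every unfavorable term it creates in Itô's formula carries a factor $\sigma^2$. This gives the Lipschitz bound at once. The Malliavin weight is then needed only at points where $\sigma\neq0$, and there its moments are elementary.

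Several ideas are borrowed. Estimating a cutoff times the squared gradient is Bernstein's classical method (see [5]); for a probabilistic use of cutoffs in gradient formulas, see Thalmaier [10]. Delbaen, Hu and Bao [2] and Richou [9] bound $Z$ through a submartingale argument and the energy $\int|Z|^2$. They treat volatilities independent of $x$, under structural conditions that rule out an explosion of $Z$ before $T$. The widening tube around the characteristic is a variant of the "$\varepsilon$-neighbor" in [11]. The weight and the integration by parts in Section 4.2 are Zhang's, and Step 3 of the final proof adapts a splitting from his paper. Our contribution is the cutoff estimate of Section 3 and the resulting shortcut. No lemma proved in [11] is assumed.

Section 2 fixes the assumptions and recalls standard facts. Section 3 proves the gradient bound for smooth data. Section 4 contains two results on the case $f=0$. The main theorem is stated and proved in Section 5.

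**2. Preliminaries.** We work with a one-dimensional Brownian motion $W$ and its augmented filtration on a complete probability space. Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We use the following spaces:

- $C^{0,1}(O)$ consists of the functions that are continuous and have continuous first spatial derivatives on $O$. The subscript $b$, as in $C_b^{0,1}$ or $C_b^1$, means that these derivatives are bounded.
- $\mathbb S^p$ and $\mathbb H^p$ are the spaces of progressively measurable processes with norms $\|\sup_s|Y_s|\|_p$ and $\|(\int_0^T|Z_s|^2ds)^{1/2}\|_p$, respectively.

The following *Standing Assumptions* hold throughout, with constants $K,p_0\ge1$:

(A1) $b,\sigma\in C_b^{0,1}$ and $|b_x|,|\sigma_x|\le K$;

(A2) $|\sigma(t,x)-\sigma(s,x)|\le\omega(|t-s|)$, where $\omega$ is nondecreasing and $\omega(0+)=0$;

(A3) $f$ is continuous, $|f(t,0,0,0)|\le K$, and
$$|f(t,x,y,z)-f(t,x',y',z')|\le K\big[(1+|z|)|x-x'|+|y-y'|+|z-z'|\big];$$

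(A4) $g$ is Lebesgue measurable and $|g(x)|\le\psi(x)\triangleq K(1+|x|^{p_0})$;

(A5) $|b|,|\sigma|\le K$.

Condition (A3) covers every uniformly Lipschitz generator. It also covers the generators $f_1(t,x,y)+f_2(t,x)z$ of [11], where $f_1,f_2$ are Lipschitz and $f_2$ is bounded. So our hypotheses are weaker than those of [11, Theorem 5.2]. The letter $C$ denotes constants depending only on $K,T,p_0$, and subscripts indicate further dependence.

Let $(X^{t,x},Y^{t,x},Z^{t,x})$ solve (1.1) with initial condition $X_t=x$, and put $u(t,x)\triangleq Y_t^{t,x}$. We drop the superscripts when the starting point is clear, or move them to the expectation $E^{t,x}$. Set

$$
\gamma_s\triangleq\sigma(s,X_s),\qquad
\nabla X_s=1+\int_t^s b_x(r,X_r)\nabla X_r\,dr+\int_t^s\sigma_x(r,X_r)\nabla X_r\,dW_r.
$$

To compare different starting times, we put $X_s=x$ and $\nabla X_s=1$ for $s\le t$, and solve the backward equation on all of $[0,T]$.

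The next three lemmas are standard, and none requires ellipticity. For the first, see [7, Section 2.2].

LEMMA 2.1. *Let $p\ge2$ and $t\le r\le T$.*

(i) *The process $\nabla X$ is positive, and both $\nabla X$ and $1/\nabla X$ have $\mathbb S^p$ norm at most $C_p$. Moreover,*
$$\|\psi(X)\|_{\mathbb S^p}\le C_p\psi(x),\qquad \Big\|\sup_{s\le r}|X_s-x|\Big\|_p\le C_p\sqrt{r-t}.$$

(ii) *The processes $X^{t,x}$ and $\nabla X^{t,x}$ depend continuously on $(t,x)$ in $\mathbb S^p$.*

(iii) *$X_r\in\mathbb D^{1,2}$, with Malliavin derivative $D_sX_r=\nabla X_r(\nabla X_s)^{-1}\gamma_s\mathbf 1_{\{t\le s\le r\}}$.*

For the second, see [1, 3].

LEMMA 2.2. *Let $p\ge2$ and $\xi\in L^p(\mathcal F_T)$. Let $\phi(s,y,z)$ be a progressively measurable generator, $K$-Lipschitz in $(y,z)$, with $\phi(\cdot,0,0)\in\mathbb H^p$. The BSDE with data $(\xi,\phi)$ has a unique solution in $\mathbb S^p\times\mathbb H^p$, and*
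$$\|Y\|_{\mathbb S^p}+\|Z\|_{\mathbb H^p}\le C_p\big(\|\xi\|_p+\|\phi(\cdot,0,0)\|_{\mathbb H^p}\big).$$
*If $(Y',Z')$ corresponds to other such data $(\xi',\phi')$, then*
$$\|Y'-Y\|_{\mathbb S^2}+\|Z'-Z\|_{\mathbb H^2}\le C\big(\|\xi'-\xi\|_2+\|(\phi'-\phi)(\cdot,Y,Z)\|_{\mathbb H^2}\big).$$

In particular,

$$
(2.1)\qquad |u(t,x)|+\|Y^{t,x}\|_{\mathbb S^4}+\|Z^{t,x}\|_{\mathbb H^4}\le C\psi(x).
$$

We call the data *smooth* if $f\in C_b^{0,1}$ and $g\in C_b^1$. The third lemma goes back to [8]; see also [3, 6].

LEMMA 2.3. *For smooth data, $u\in C_b^{0,1}$ and (1.2) holds on $[t,T]$ for every starting point $(t,x)$. There is $\nabla Z\in\mathbb H^2$ such that $\nabla Y_s\triangleq u_x(s,X_s)\nabla X_s$ satisfies*
$$
\nabla Y_s=g'(X_T)\nabla X_T+\int_s^T[f_x\nabla X_r+f_y\nabla Y_r+f_z\nabla Z_r]\,dr-\int_s^T\nabla Z_r\,dW_r
$$
*for $t\le s\le T$, where the derivatives of $f$ are evaluated at $(r,X_r,Y_r,Z_r)$.*

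Finally, we recall the geometry of [11]. The characteristic through $(t,x)$ is the solution of $\eta_s^{t,x}=x+\int_t^sb(r,\eta_r^{t,x})\,dr$. Put $m(t,x)\triangleq\max_{t\le s\le T}|\sigma(s,\eta_s^{t,x})|$, and define subsets of $[0,T)\times\mathbb R$ by

$$
\Gamma\triangleq\{\sigma\ne0\},\qquad\Gamma^0\triangleq\{m>0\},\qquad\Gamma^n\triangleq\{m\ge1/n\},\quad n\ge1.
$$

Since $m$ is continuous, $\Gamma\subset\Gamma^0$ are relatively open, and $\Gamma^n$ lies in the interior of $\Gamma^{2n}$. Every compact subset of $\Gamma^0$ lies in some $\Gamma^n$. For the solution of (1.1), define the stopping time

$$\tau\triangleq\inf\{t\in[0,T]:(t,X_t)\notin\Gamma^0\}\le T.$$

On $\{\tau<T\}$, $\sigma$ vanishes along the characteristic through $(\tau,X_\tau)$. Following $X$ up to $\tau$ and this characteristic afterward therefore gives a solution of the forward equation. By pathwise uniqueness, almost surely

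$$
(2.2)\qquad \sigma(t,X_t)=0\qquad\text{for }\tau\le t<T.
$$

Similarly, if $(t,x)\notin\Gamma^0$, then $X^{t,x}=\eta^{t,x}$ on $[t,T]$. In that case the backward equation is an ODE and $Z^{t,x}=0$.

**3. The case of smooth data.** For each $n\ge1$, fix $\delta_n\in(0,T]$ such that

$$\omega(\delta_n)+K^2\delta_n\le\frac1{4n}.$$

We first construct the cutoff.

LEMMA 3.1. *Let $(t,x)\in\Gamma^n$ and $\ell\triangleq\delta_n\wedge(T-t)$. There is an Itô process $d\Phi_s=A_s\,ds+B_s\,dW_s$ on $[t,T]$, with bounded $A$ and $B$, such that $0\le\Phi\le1$, $\Phi_t=1$, $\Phi_T=0$, and*

$$
(3.1)\qquad A_s\ge-M\gamma_s^2,\qquad B_s^2\le M\gamma_s^2,\qquad\text{where }M\triangleq Cn^2/\ell\ge1.
$$

PROOF. Choose $s_0\in[t,T]$ with $|\sigma(s_0,\eta_{s_0})|\ge1/n$, and an interval $I\subset[t,T]$ of length $\ell$ containing $s_0$. Since $|\eta_s-\eta_{s_0}|\le K\delta_n$ on $I$, the choice of $\delta_n$ gives

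$$
(3.2)\qquad |\sigma(s,y)|\ge\frac1{2n}\qquad\text{if }s\in I\text{ and }|y-\eta_s|\le\frac1{4Kn}.
$$

Let $\chi$ be the continuous function that decreases linearly from $1$ to $0$ on $I$ and is constant on either side. Define

$$
\nu_s\triangleq4Kn\,e^{K(T-s)},\qquad R_s\triangleq\nu_s(X_s-\eta_s),\qquad\Phi_s\triangleq\chi(s)\zeta(R_s),
$$

where $\zeta$ is the $C^2$ function $\zeta(y)\triangleq(1-y^2)_+^3$. Then $dR_s=\mu_s\,ds+\nu_s\gamma_s\,dW_s$ with

$$\mu_s=\nu_s\big[b(s,X_s)-b(s,\eta_s)-K(X_s-\eta_s)\big].$$

By (A1), $R_s\mu_s\le0$, and hence $\zeta'(R_s)\mu_s\ge0$. Itô's formula gives

$$
A=\chi'\zeta(R)+\chi\zeta'(R)\mu+\tfrac12\chi\zeta''(R)\nu^2\gamma^2,\qquad B=\chi\zeta'(R)\nu\gamma.
$$

The first term of $A$ vanishes unless $s\in I$ and $|R_s|<1$. In that case (3.2) applies to $y=X_s$, so this term is at least $-1/\ell\ge-4n^2\gamma_s^2/\ell$. The second term is nonnegative. The third term and $B^2$ are bounded in absolute value by $Cn^2\gamma^2$. Since $\ell\le T$, (3.1) follows. □

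THEOREM 3.2. *For smooth data and $(t,x)\in\Gamma^n$,*

$$|u_x(t,x)|\le\frac{Cn\,\psi(x)}{\sqrt{\delta_n\wedge(T-t)}}.$$

*In particular, the bound does not involve $g'$.*

PROOF. Put $U\triangleq\Phi\nabla Y$, so that $U_t=u_x(t,x)$ and $U_T=0$. By Lemma 2.3 and Itô's formula,

$$d(U^2)=G\,ds+2U(\Phi\nabla Z+B\nabla Y)\,dW,$$

where

$$
G=(2\Phi A+B^2)|\nabla Y|^2+4(B\nabla Y)(\Phi\nabla Z)+|\Phi\nabla Z|^2-2U\big(\Phi f_x\nabla X+f_yU+f_z\Phi\nabla Z\big).
$$

The stochastic integral is a martingale, because $U\in\mathbb S^2$ and $\Phi\nabla Z+B\nabla Y\in\mathbb H^2$. The two cross terms containing $\nabla Z$ are absorbed by $|\Phi\nabla Z|^2$:

$$
4|B\nabla Y||\Phi\nabla Z|+2K|U||\Phi\nabla Z|\le|\Phi\nabla Z|^2+8B^2|\nabla Y|^2+2K^2U^2.
$$

Using (3.1) and $|f_x|\le K(1+|Z|)$, we obtain

$$G\ge-9M|\gamma\nabla Y|^2-CU^2-C(1+|Z|^2)|\nabla X|^2.$$

By (1.2), $\gamma\nabla Y=Z\nabla X$. Therefore, for $t\le s\le T$,

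$$
E\{U_s^2\}\le C\int_s^TE\{U_r^2\}\,dr+CM\,E\Big\{\sup_r|\nabla X_r|^2\int_t^T(1+|Z_r|^2)\,dr\Big\}.
$$

The last expectation is at most $C\psi(x)^2$, by the Cauchy–Schwarz inequality, Lemma 2.1(i) and (2.1). Gronwall's inequality yields $U_t^2\le CM\psi(x)^2$. □

**4. The case $f=0$.** The two results of this section concern the forward process only.

4.1. *The law of $X_T$.* The first result will let us pass from smooth to measurable $g$.

LEMMA 4.1. *For $(t,x)\in\Gamma^0$, the law of $X_T^{t,x}$ is absolutely continuous. If $Q\subset\Gamma^0$ is compact and $h$ is Lebesgue measurable with $|h|\le2\psi$, then*

$$\sup_{(t,x)\in Q}E^{t,x}\{|h(X_T)|^2\}\le C_Q\Big(\int_{\mathbb R}|h|\psi^{-3}\,dy\Big)^{1/2}.$$

PROOF. Let $\varphi\ge0$ be continuous, with compact support and integral $1$. Apply Theorem 3.2 with $f=0$ and $g(y)=\int_{-\infty}^y\varphi$. This gives $E^{t,x}\{\varphi(X_T)\nabla X_T\}\le C_Q$ on $Q$. Thus the measure $S\mapsto E^{t,x}\{\mathbf 1_S(X_T)\nabla X_T\}$ is at most $C_Q$ times Lebesgue measure. Since $\nabla X_T>0$, absolute continuity follows. By the Cauchy–Schwarz inequality,

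$$
\big(E\{|h(X_T)|^2\}\big)^2\le E\{(|h|\psi^{-3})(X_T)\nabla X_T\}\;E\{(|h|\psi)^3(X_T)/\nabla X_T\}.
$$

The first factor is at most $C_Q\int|h|\psi^{-3}$. The second is bounded on $Q$ by Lemma 2.1(i). □

In particular, $g(X_T^{t,x})$ is a well-defined random variable for every $t<T$ and $x$.

4.2. *Representation formula.* For $(t,x)\in\Gamma$ and $t<r\le T$, put $\Lambda_r\triangleq\int_t^r\gamma_s^2\,ds>0$. Zhang's weight is

$$
(4.1)\qquad N_r^t\triangleq\frac1{\Lambda_r}\int_t^r\gamma_s\nabla X_s\,dW_s+\frac2{\Lambda_r^2}\int_t^r\Lambda_s\,\sigma_x(s,X_s)\gamma_s\nabla X_s\,ds.
$$

Given a compact set $Q\subset\Gamma$, we fix $\rho>0$ so small that the compact set

$$Q_\rho\triangleq\{(t+s,x+y):(t,x)\in Q,\ 0\le s\le\rho,\ |y|\le\rho\}$$

is still contained in $\Gamma$.

LEMMA 4.2. (i) *For $(t,x)\in Q$ and $t<r\le T$, we have $\|N_r^t\|_4\le C_Q/\sqrt{r-t}$.*

(ii) *For each $\varepsilon>0$, both $N_T^t\in L^2$ and $(N_r^t\mathbf 1_{\{r>t+\varepsilon\}})_r\in\mathbb H^2$ depend continuously on $(t,x)\in\Gamma$.*

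(iii) *If $\{t\}\times[x_1,x_2]\subset\Gamma$, $t<r\le T$, and $h$ is continuous with polynomial growth, then*

$$E^{t,x_2}\{h(X_r)\}-E^{t,x_1}\{h(X_r)\}=\int_{x_1}^{x_2}E^{t,x}\{h(X_r)N_r^t\}\,dx.$$

PROOF. (i) Let $\theta\triangleq\rho\wedge\inf\{s\ge0:|X_{t+s}-x|\ge\rho\}$. Lemma 2.1(i) with $p=18$ gives $P(\theta\le s)\le C_Qs^9$ for $s<\rho$, so $\|1/\theta\|_8\le C_Q$. Since $|\sigma|$ is bounded below on $Q_\rho$,

$$\frac1{\Lambda_r}\le\frac{C_Q}{(r-t)\wedge\theta},\qquad\text{and hence}\qquad\|1/\Lambda_r\|_8\le\frac{C_Q}{r-t}.$$

Also $\|\Lambda_rN_r^t\|_8\le C\sqrt{r-t}$, by the Burkholder–Davis–Gundy inequality and the bound $\Lambda_s\le\Lambda_r$. Hölder's inequality proves (i).

(ii) Fix $r$. By Lemma 2.1(ii), $\Lambda_r$ and the two integrals in (4.1) are continuous in probability as functions of $(t,x)\in\Gamma$ with $t<r$. Since $\Lambda_r>0$, so is $N_r^t$. Part (i) supplies the uniform integrability needed to conclude.

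(iii) By (i) and dominated convergence, we may assume that $h$ is $C^1$ with compact support. Then $\partial_xE^{t,x}\{h(X_r)\}=E^{t,x}\{h'(X_r)\nabla X_r\}$. For $H\in\mathbb D^{1,2}$, set $\mathcal DH\triangleq\int_t^rD_sH\,\gamma_s\nabla X_s\,ds$. The duality formula of Malliavin calculus [7, Section 1.3] reads

$$E\{\mathcal DH\}=E\Big\{H\int_t^r\gamma_s\nabla X_s\,dW_s\Big\}.$$

Lemma 2.1(iii) and the chain rule give

$$
\mathcal DX_s=\Lambda_s\nabla X_s\quad(t\le s\le r),\qquad\mathcal D\Lambda_r=2\int_t^r\Lambda_s\,\sigma_x(s,X_s)\gamma_s\nabla X_s\,ds.
$$

Taking $H=h(X_r)/(\Lambda_r+\varepsilon)$, we find

$$
E\Big\{h'(X_r)\nabla X_r\frac{\Lambda_r}{\Lambda_r+\varepsilon}\Big\}
=E\Big\{h(X_r)\Big[\frac{\int_t^r\gamma_s\nabla X_s\,dW_s}{\Lambda_r+\varepsilon}+\frac{\mathcal D\Lambda_r}{(\Lambda_r+\varepsilon)^2}\Big]\Big\}.
$$

Let $\varepsilon\downarrow0$, using the bounds in (i) for domination, and integrate in $x$. □

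**5. General case.**

5.1. *Main result.* The following statement contains [11, Theorem 5.2].

THEOREM 5.1. *Assume* (A1)–(A5).

(i) *The function $u$ belongs to $C^{0,1}(\Gamma)$. For $(t,x)\in\Gamma$,*

$$u_x(t,x)=E^{t,x}\Big\{g(X_T)N_T^t+\int_t^Tf(r,X_r,Y_r,Z_r)N_r^t\,dr\Big\},$$

*and the right side converges absolutely.*

(ii) *On $\Gamma^0$, $u$ is continuous and locally Lipschitz in $x$. There are constants $C_n$, depending only on $K,T,p_0,\omega,n$, such that*

$$|u_x(t,x)|\le\frac{C_n\psi(x)}{\sqrt{T-t}},\qquad(t,x)\in\Gamma^n.$$

*The same bound holds for $\limsup_{y,y'\to x}|u(t,y)-u(t,y')|/|y-y'|$, and hence for generalized derivatives at points where $u_x$ does not exist.*

(iii) *With $\sigma u_x=0$ wherever $\sigma=0$, a version of $Z$ in (1.1) is*

$$Z_t=\begin{cases}(\sigma u_x)(t,X_t),&t<\tau,\\0,&t\ge\tau.\end{cases}$$

REMARK 5.2. The function $\sigma u_x$ is continuous on $\Gamma$ by (i), and at the points of $\Gamma^0\setminus\Gamma$ by (ii). Hence the paths of $Z$ are continuous except possibly at $\tau$.

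REMARK 5.3. If $\sigma$ is Hölder continuous in time with exponent $\alpha\in(0,1]$, we may take $\delta_n$ of order $n^{-1/\alpha}$. The proof then gives $C_n=O(n^{1+1/(2\alpha)})$. This order is optimal, as a variant of [11, Example 1] shows. Take $T=2$, $b=f=0$, $\sigma=(1-t)_+^\alpha$ and $g=\mathbf 1_{(0,\infty)}$. For $t<1$, the variable $X_T^{t,x}$ is Gaussian with variance $(1-t)^{2\alpha+1}/(2\alpha+1)$. At $t=1-n^{-1/\alpha}$ we therefore have $(t,0)\in\Gamma^n$ and $u_x(t,0)=c_\alpha n^{1+1/(2\alpha)}$ with $c_\alpha>0$.

5.2. *Proof of Theorem 5.1.* We use a single approximation by smooth data.

*Step 1: approximation.* Let $g^k$ be the mollification of $g\mathbf 1_{[-k,k]}$ at scale $1/k$. Let $f^k$ be the mollification in $(x,y,z)$, at the same scale, of $f(t,x,y,(-k)\vee z\wedge k)$. These data are smooth, $g^k\to g$ almost everywhere, and $f^k\to f$ locally uniformly. After $K$ is enlarged by a factor depending only on $p_0$, they satisfy (A3) and (A4) for all $k$.

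Put $(f^\infty,g^\infty)\triangleq(f,g)$, and let $k$ range over the compact space $\bar{\mathbb N}=\mathbb N\cup\{\infty\}$. Denote by $u^k,Y^k,Z^k$ the corresponding solutions, and set

$$\xi^k\triangleq g^k(X_T),\qquad F_r^k\triangleq f^k(r,X_r,Y_r^k,Z_r^k).$$

Then

$$
(5.1)\qquad u^k(t,x)=E^{t,x}\Big\{\xi^k+\int_t^TF_r^k\,dr\Big\},\qquad\|F^k\|_{\mathbb H^2}\le C\psi(x).
$$

We claim that

$$
(5.2)\qquad(k,t,x)\mapsto(\xi^k,Z^k,F^k)\in L^2\times\mathbb H^2\times\mathbb H^2\quad\text{is continuous on }\bar{\mathbb N}\times\Gamma^0.
$$

For finite $k$, $\xi^k$ is continuous in $(t,x)$ because $g^k$ is Lipschitz. Since $\psi^{-2}$ is integrable, $\int|g^k-g|\psi^{-3}\to0$. By Lemma 4.1, $\xi^k\to\xi^\infty$ in $L^2$, locally uniformly on $\Gamma^0$. This proves the claim for $\xi^k$.

Now let $(k',t',x')\to(k,t,x)$, write $X'=X^{t',x'}$, and consider

$$\Delta_s\triangleq f^{k'}(s,X_s',Y_s^k,Z_s^k)-f^k(s,X_s,Y_s^k,Z_s^k).$$

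It tends to $0$ in measure, and $|\Delta|\le C(1+|X|+|Y^k|+|Z^k|+|X'-X|)$. Thus $\Delta\to0$ in $\mathbb H^2$. Lemma 2.2 gives the continuity of $(Y^k,Z^k)$. The continuity of $F^k$ follows, since $f^{k'}$ is $K$-Lipschitz in $(y,z)$. This proves (5.2).

*Step 2: proof of* (ii). By (5.1) and (5.2), $u$ is continuous on $\Gamma^0$ and $u^k\to u$ there. If $(t,x)\in\Gamma^n$, a neighborhood of $(t,x)$ lies in $\Gamma^{2n}$. On this neighborhood, Theorem 3.2 bounds $u_x^k$ uniformly in $k<\infty$, and the resulting Lipschitz bound passes to $u$. Shrinking the neighborhood and using $\delta_{2n}\wedge(T-t)\ge\delta_{2n}(T-t)/T$, we obtain (ii) with $C_n=Cn\,\delta_{2n}^{-1/2}$.

*Step 3: continuity of the candidate derivative.* We show that

$$v^k(t,x)\triangleq E^{t,x}\Big\{\xi^kN_T^t+\int_t^TF_r^kN_r^t\,dr\Big\}$$

converges absolutely and is continuous on $\bar{\mathbb N}\times\Gamma$.

Let $Q\subset\Gamma$ be compact and $(t,x)\in Q$. By (2.1) and Theorem 3.2, $u^k$ and $u_x^k$ are bounded on $Q_\rho$, uniformly in $k<\infty$. Hence, by (1.2),

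$$|F_r^k|\le C_Q\qquad\text{a.e. on }\{t\le r\le t+\rho,\ |X_r-x|\le\rho\}.$$

By (5.2), this also holds for $k=\infty$. Lemma 2.1(i) gives $P(|X_r-x|>\rho)\le C_Q(r-t)^2$. Together with Lemma 4.2(i), this yields, for a.e. $r\in(t,t+\rho)$,

$$
\begin{aligned}
E|F_r^kN_r^t|&\le C_Q\|N_r^t\|_1+\|F_r^k\|_2\,\|N_r^t\|_4\,P(|X_r-x|>\rho)^{1/4}\\
&\le\frac{C_Q}{\sqrt{r-t}}+C_Q\|F_r^k\|_2.
\end{aligned}
$$

Integrating and using (5.1), we get

$$
(5.3)\qquad\int_t^{t+\varepsilon}E|F_r^kN_r^t|\,dr\le C_Q\sqrt\varepsilon,\qquad0<\varepsilon\le\rho.
$$

If the integral in $v^k$ is restricted to $[t+\varepsilon,T]$, then by (5.2) and Lemma 4.2 the resulting expression converges absolutely and is continuous on $\bar{\mathbb N}\times Q$. By (5.3), $v^k$ is the uniform limit of these expressions as $\varepsilon\downarrow0$, which proves the assertion.

*Step 4: proof of* (i). Let $\{t\}\times[x_1,x_2]\subset\Gamma$ and $k<\infty$. By (1.2), $F_r^k=h_r(X_r)$, where

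$$h_r(y)\triangleq f^k\big(r,y,u^k(r,y),(\sigma u_x^k)(r,y)\big)$$

is continuous with linear growth. Apply Lemma 4.2(iii) to $g^k$ and to each $h_r$. By (5.1) and Fubini's theorem, which Step 3 justifies,

$$u^k(t,x_2)-u^k(t,x_1)=\int_{x_1}^{x_2}v^k(t,x)\,dx.$$

By Steps 2 and 3, the identity persists for $k=\infty$. Since each $v^k$ is continuous, $u_x^k=v^k$ on $\Gamma$ for all $k\in\bar{\mathbb N}$. This proves (i), and also shows that $u_x^k\to u_x$ on $\Gamma$.

*Step 5: proof of* (iii). If $(0,x)\notin\Gamma^0$, then $\tau=0$ and $Z=0$, as noted in Section 2. Otherwise, $Z^k\to Z$ in $\mathbb H^2$ by (5.2). For finite $k$, $Z_t^k=(\sigma u_x^k)(t,X_t)$. This converges to $(\sigma u_x)(t,X_t)$ when $(t,X_t)\in\Gamma$, by Step 4, and it is zero when $\sigma(t,X_t)=0$. Together with (2.2), this proves (iii). □

REMARK 5.4. In [11], membership in $C^{0,1}(\Gamma)$ also requires Lebesgue measurability on all of $[0,T]\times\mathbb R$. This holds as well. On $\Gamma^0$, $u$ is continuous. Off $\Gamma^0$, the backward equation is an ODE, so $u(t,x)$ is a continuous function of $(t,x,g(\eta_T^{t,x}))$. Finally, $g(\eta_T^{t,x})$ is Lebesgue measurable because the map $(t,x)\mapsto(t,\eta_T^{t,x})$ is bi-Lipschitz.
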